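# A short proof for probabilistic zero forcing on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** English, MacRury and Prałat bounded the propagation time of probabilistic zero forcing on $G(n,p)$ for $np\gg\log n$. We give a short, self-contained proof of their theorem that treats all densities at once. A brief additional argument closes the gap between their bounds: the propagation time is $(1+o(1))(\log_2\log_2 n+\log_4(1/p))$ with high probability.

## 1. Introduction

In *probabilistic zero forcing*, introduced by Kang and Yi [5], every vertex of a graph is blue or white. Let $B$ be the current blue set. In one round, each $u\in B$ forces each of its white neighbours independently with probability
$$\frac{|N[u]\cap B|}{\deg u},$$
where $N[u]$ is the closed neighbourhood of $u$. All forced vertices then turn blue.

We run this process on $G=G(n,p)$ with vertex set $V$, starting from one fixed blue vertex $v$. Let $T$ be the number of rounds until every vertex is blue. We write "a.a.s." for "with probability tending to 1", and $\log$ for the natural logarithm.

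**Previous results.** Geneson and Hogben [3] bounded the expected propagation time by $O(\log^2 n)$ for constant $p$. Chan et al. [1] showed that it is $\Theta(\log\log n)$ on the complete graph. Narayanan and Sun [6] showed that it is at least $\log_2\log_2(2n)$ on every connected graph. The best result known to me for $G(n,p)$ is the following.

**Theorem 1** (English, MacRury and Prałat [2, Theorem 1.3]). *If $np/\log n\to\infty$, then a.a.s.*
$$(1-o(1))\max\{\log_2\log_2 n,\ \log_4(1/p)\}\ \le\ T\ \le\ (1+o(1))\bigl(\log_2\log_2 n+\log_3(1/p)\bigr).$$

It follows at once that a.a.s. $T\sim\log_2\log_2 n$ if $p=(\log n)^{-o(1)}$, and $T=\Theta(\log(1/p))$ if $p\le(\log n)^{-c}$ for a constant $c>0$.

To my knowledge, the proof in [2] is the only previous one. Its upper bound uses an expansion theorem and five phases, some of which are skipped or modified according to the density. Its lower bound uses separate concentration arguments for $p\ge\log^{-2}n$ and $p\le\log^{-2}n$. The second of these tracks the average degree of the blue subgraph with recursively defined error terms.

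**What is new.** Sections 2–4 give a simpler proof of Theorem 1.

- The lower bound follows from one first-moment inequality, using only Jensen's and Markov's inequalities.
- After a short start, the upper bound is a deterministic iteration of three one-round estimates.
- No expansion property and no case distinction on $p$ is needed.

The lower bound obtained this way is stronger, with a sum in place of the maximum. Section 5, which is not needed for Theorem 1, supplies the matching upper bound.

**Theorem 2.** *If $np/\log n\to\infty$, then a.a.s. $T=(1+o(1))L$, where*
$$L=\log_2\log_2 n+\log_4(1/p).$$

**Borrowed ideas.** The monotone coupling below is standard [2, 3, 6]. From [2] I take the replacement of $\deg u$ by a constant, and the observation that failed attempts only make an edge less likely. Lemma 3 is a two-sided, all-rounds form of that observation. The two sources of growth in Section 4, connectivity of the blue set and edges among newly blue vertices, also come from [2]. The use of a first moment and concavity in Section 3 is in the spirit of the lower bound in [6].

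The only result quoted without proof is Chernoff's bound [4, Corollary 2.3]: a binomial variable $X$ with mean $\mu$ satisfies
$$\mathbb P(|X-\mu|\ge\delta\mu)\le 2e^{-\delta^2\mu/3}\qquad(0<\delta\le1).$$

## 2. Revealing the graph along with the process

Fix $0<\varepsilon\le1/10$, and put $\rho=1+\varepsilon$ and $d=np$. We take $n$ large throughout. Note that $L\to\infty$ and $L=O(\log n)=o(d)$. By Chernoff's bound and a union bound, the following event holds a.a.s.:
$$\mathcal D:\qquad d/\rho\le\deg u\le\rho d-1\quad\text{for all }u\in V.$$
We never condition on $\mathcal D$. We only intersect it with other likely events.

Give each unordered pair $uw$ independent uniform variables $\xi_0(uw),\xi_1(uw),\dots$ in $(0,1)$, independent of $G$. We consider processes $\{v\}=B_0\subseteq B_1\subseteq\cdots$ of the following form. In round $t+1$, a vertex $u\in B_t$ forces $w\notin B_t$ if
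$$uw\text{ is an edge}\quad\text{and}\quad\xi_t(uw)\le q_t(u).$$
The choice of the numbers $q_t(u)\in[0,1]$ is the *rule*. We set $q_t(u)=0$ for $u\notin B_t$.

Write $b_t(u)=|N[u]\cap B_t|$. The true process has the rule $q_t(u)=\min\{1,b_t(u)/\deg u\}$. Since $|N[u]\cap B|$ increases with $B$, induction on $t$ gives two comparisons on $\mathcal D$:

- Under the *fast rule* $q_t(u)=\min\{1,\rho\, b_t(u)/d\}$, the blue set always contains the true blue set.
- Under a *slow rule*, meaning one with $q_t(u)\le b_t(u)/(\rho d)$, the blue set is always contained in the true blue set.

The *history* $H_t$ consists of the graph $G[B_t]$ and the record of who forced whom in each of the first $t$ rounds. A rule is *adapted* if $H_t$ determines $q_t$ for every $t$. For example, the fast rule is adapted. Put
$$r_t(u)=\prod_{i<t}(1-q_i(u)).$$

**Lemma 3.** *Use an adapted rule and condition on $H_t$.*

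*(a) The events "$u$ forces $w$ in round $t+1$", for $u\in B_t$ and $w\notin B_t$, are independent. Each has probability between $p\,r_t(u)q_t(u)$ and $p\,q_t(u)$.*

*(b) Condition also on the forces of round $t+1$. The pairs that are not inside $B_t$ and carried no force are edges independently, each with probability at most $p$. The probability is exactly $p$ if both ends are outside $B_t$.*

*Proof.* Fix a possible value $h$ of $H_t$. This fixes $B_i$ and $q_i$ for all $i\le t$. By induction on the rounds, $H_t=h$ holds exactly when every pair agrees with $h$ in the following sense. With these fixed $B_i$ and $q_i$, the pair carries precisely the forces listed in $h$, and if it lies inside $B_t$, it has the edge status listed in $h$.

Each of these conditions involves only that pair's edge indicator and its variables $\xi_i$ with $i<t$. So the pairs remain independent after conditioning, and the variables $\xi_t$ are unaffected.

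If both ends of a pair are outside $B_t$, its condition is empty. If $u\in B_t$ and $w\notin B_t$, the condition says that $uw$ is a non-edge or that all attempts along it failed. So $uw$ is an edge with conditional probability
$$\frac{p\,r_t(u)}{1-p+p\,r_t(u)}\in[\,p\,r_t(u),\ p\,].$$
Multiplying by $q_t(u)$ gives (a). Specifying the forces of round $t+1$ adds one more condition to each blue–white pair. The same argument, with $r_{t+1}$ in place of $r_t$, gives (b). ∎

Below, $e(S)$ denotes the number of edges of $G$ inside $S$.

## 3. The lower bound

Use the fast rule, and let
$$W_t=\sum_{u\in B_t}b_t(u)=|B_t|+2e(B_t).$$
Let $X$ be the number of forces in round $t+1$. By Lemma 3(a), given $H_t$, it is a sum of independent indicators with mean at most $np\sum_u q_t(u)\le\rho W_t$. Hence also $\mathbb E[X(X-1)\mid H_t]\le\rho^2W_t^2$.

The round adds to the blue subgraph at most $X$ vertices, the $X$ edges that carried forces, and at most $XW_t+\binom X2$ other pairs. By Lemma 3(b), each of these other pairs is an edge with probability at most $p$. Therefore
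$$\mathbb E[W_{t+1}\mid H_t]\le W_t+3\rho W_t+p(2\rho+\rho^2)W_t^2\le\rho^2\,(4W_t+3pW_t^2).\tag{1}$$

Taking logarithms turns (1) into two linear recursions. For $x\ge0$,
$$1+\rho^2(4x+3x^2)\le\min\bigl\{(1+x)^{4\rho^2},\ e^2(1+x)^2\bigr\}.$$
The first bound follows from $(1+x)^4\ge1+4x+3x^2$ and Bernoulli's inequality, and the second from $\rho^2\le2$. Put $\ell_t=\mathbb E\log(1+pW_t)$. Then (1) and the conditional Jensen inequality give
$$\ell_{t+1}\le4\rho^2\,\ell_t\qquad\text{and}\qquad\ell_{t+1}+2\le2(\ell_t+2).$$

Start from $\ell_0\le p$. Applying the first recursion $j=\lfloor\log_{4\rho^2}(1/p)\rfloor$ times gives $\ell_j\le1$. Applying the second $k=\lfloor(1-\varepsilon)\log_2\log d\rfloor$ times then gives $\ell_{j+k}\le3\cdot2^k$. If $B_t=V$ then $pW_t\ge d$, so Markov's inequality yields
$$\mathbb P(B_{j+k}=V)\le\frac{3\cdot2^k}{\log d}\le3(\log d)^{-\varepsilon}=o(1).$$
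Thus a.a.s. $T>j+k$.

Finally, $\log n=\log d+\log(1/p)\le(1+\log(1/p))\log d$, so
$$\log_2\log d\ge\log_2\log_2n-O(\log L).$$
Hence $j+k\ge(1-O(\varepsilon))L$. As $\varepsilon$ is arbitrary, a.a.s. $T\ge(1-o(1))L$. This proves the lower bounds in both theorems. ∎

## 4. The upper bound

Put $m=\lceil\sqrt L\,\rceil$, $s_t=|B_t|$ and $Y_t=B_t\setminus B_{t-1}$. For any adapted rule, define
$$A_t=d\sum_{u\in B_t}r_t(u)q_t(u),\qquad\mu_t=(n-s_t)(1-e^{-A_t/n}).$$
By Lemma 3(a), given $H_t$, the white vertices turn blue independently, each with probability at least $1-e^{-A_t/n}$. By Lemma 3(b), given $Y_t$, the variable $e(Y_t)$ is binomial with parameters $\binom{|Y_t|}2$ and $p$. So a.a.s. the following hold for all $1\le t\le2L$:

- **(E1)** If $\mu_t\ge m$, then $|Y_{t+1}|\ge(1-\varepsilon)\mu_t$.
- **(E2)** If $|Y_t|\ge m/p$, then $e(Y_t)\ge p|Y_t|^2/4$.
- **(E3)** If $A_t\ge2n\log n$, then $B_{t+1}=V$.

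Indeed, for a given $t$, Chernoff's bound shows that (E1) and (E2) each fail with probability at most $2e^{-\varepsilon^2m/3}$. A union bound shows that (E3) fails with probability at most $1/n$. Both bounds are $o(1/L)$.

Let $\sigma$ be the first time that $s_t\ge m$, and let $\tau$ be the first time that $s_t\ge2m/p$. For $u\in B_t$, use the slow adapted rule
$$q_t(u)=\begin{cases}\min\{2,b_t(u)\}/(\rho d)&\text{if }t<\tau,\\ \min\{1,\ b_t(u)/(\rho d)\}&\text{if }t\ge\tau.\end{cases}$$
For $t<\tau$ with $t\le2L$ we have, uniformly in $t$ and $u$,
$$s_t<2mn/d=o(n)\qquad\text{and}\qquad r_t(u)\ge1-2t/d=1-o(1).\tag{2}$$

**Start.** While $t<\min\{\sigma,4m\}$, (2) gives $A_t\ge(1-o(1))/\rho$. Given $H_t$, the next round therefore adds no vertex with probability at most $e^{-(n-s_t)A_t/n}\le1/2$. Hence
$$\mathbb P(\sigma>4m)\le\mathbb P\bigl(\mathrm{Bin}(4m,1/2)<m\bigr)=o(1).$$

The rest of the argument is deterministic. Assume $\mathcal D$, (E1)–(E3) and $\sigma\le4m$. The times reached below are at most $1.5L+o(L)$, so they stay within the range $t\le 2L$.

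**Tripling.** Let $\sigma\le t<\tau$. The graph $G[B_t]$ is connected and has at least two vertices, so $b_t(u)\ge2$ for every blue $u$. By (2), both $A_t$ and $\mu_t$ equal $(2-o(1))s_t/\rho$. Since $(1-\varepsilon)/\rho>1-2\varepsilon$, (E1) gives
$$s_{t+1}\ge(3-4\varepsilon)s_t.\tag{3}$$
Hence $\tau\le\sigma+\log_{3-4\varepsilon}(2/p)+1$.

Also $s_\tau\ge2s_{\tau-1}$. This follows from (3) if $\tau>\sigma$, and from $s_{\tau-1}<m$ if $\tau=\sigma$.

**Squaring.** Suppose that $t\ge\tau$ and $s_t\ge2s_{t-1}$. Then $|Y_t|\ge s_t/2\ge m/p$. Every $u\in Y_t$ has $r_t(u)=1$, and on $\mathcal D$ it has $q_t(u)=b_t(u)/(\rho d)$. So (E2) gives
$$A_t\ge2e(Y_t)/\rho\ge ps_t^2/10.$$

If $s_t>n/10$, then $A_t\ge dn/1000\ge2n\log n$, and $B_{t+1}=V$ by (E3).

If $s_t\le n/10$, then $1-e^{-x}\ge\frac12\min\{1,x\}$ gives $\mu_t\ge0.45\min\{n,A_t\}\ge m$. By (E1) and $ps_t\ge2m\ge60$,
$$s_{t+1}\ge\min\{n/3,\ ps_t^2/30\}\ge2s_t,$$
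so the supposition holds again at time $t+1$.

Thus the quantity $ps_t/30$ is at least 2 at time $\tau$, and each round either at least squares it or makes $s_t$ exceed $n/10$. This quantity is always below $n$, so $s_t$ exceeds $n/10$ within $\lceil\log_2\log_2n\rceil$ rounds. One further round makes every vertex blue. Since the rule is slow,
$$T\le\tau+\log_2\log_2n+2.\tag{4}$$
Altogether, a.a.s.
$$T\le\log_2\log_2n+\log_{3-4\varepsilon}(1/p)+O(\sqrt L).$$
As $\varepsilon$ is arbitrary, this completes the proof of Theorem 1. ∎

## 5. Supplement: from 3 to 4

To prove Theorem 2 we change the rule of Section 4 only at the times $\sigma\le t<\tau$. The new rule gives a vertex credit for the neighbours it has recently forced.

Fix a positive integer $K$. At the *reset times* $\sigma,\sigma+K,\sigma+2K,\dots$, every blue vertex holds exactly two tokens. At the times in between, each newly blue vertex receives two tokens, and the lowest-numbered vertex that forced it receives one more. Let $a_t(u)$ be the number of tokens at $u$, which is zero if $u$ is white. Set
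$$q_t(u)=\min\{1,\ a_t(u)/(\rho d)\}.$$
Every extra token comes with a new blue neighbour, so $a_t(u)\le b_t(u)$. The rule is therefore slow and adapted. The total $Z_t=\sum_ua_t(u)$ satisfies $2s_t\le Z_t\le3s_t$. As before, a.a.s. $\mathcal D$, (E1)–(E3) and $\sigma\le4m$ hold.

**The factors $r_t(u)$ are still close to 1.** Fix $u$, and let $X_t$ count the forces made by $u$ in round $t+1$. For $0\le j<K$, put
$$I_j=\{t\le2L:\ \sigma\le t<\tau,\ \ t\equiv\sigma+j\ (\mathrm{mod}\ K)\},\qquad S_j=\sum_{t\in I_j}a_t(u).$$
The history $H_t$ determines whether $t\in I_j$. When $t\in I_j$, Lemma 3(a) shows that $X_t$ is conditionally a sum of independent indicators with mean at most $a_t(u)$. So
$$\mathbb E[e^{X_t}\mid H_t]\le e^{(e-1)a_t(u)}\le e^{2a_t(u)}.$$
Successive conditioning gives $\mathbb E\exp\bigl(\sum_{t\in I_j}X_t-2S_j\bigr)\le1$. By Markov's inequality and a union bound, with probability at least $1-K/n$,
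$$\sum_{t\in I_j}X_t\le2S_j+2\log n\qquad\text{for all }u\text{ and }j.$$
Assume this as well.

We have $S_0\le4L=O(\log n)$. Between resets, $a_{t+1}(u)\le a_t(u)+X_t$, except for the two tokens that $u$ receives on turning blue. Hence
$$S_{j+1}\le3S_j+2\log n+2\qquad(0\le j<K-1).$$
As $K$ is fixed, $\sum_jS_j=O(\log n)=o(d)$. The times before $\sigma$ contribute at most $2\sigma/d=o(1)$ to $\sum_i q_i(u)$. So $a_t(u)=o(d)$ and $r_t(u)=1-o(1)$, uniformly in $u$ and in $\sigma\le t<\tau$ with $t\le2L$.

**Growth.** At these times, both $A_t$ and $\mu_t$ therefore equal $(1-o(1))Z_t/\rho$, and (E1) gives
$$|Y_{t+1}|\ge(1-2\varepsilon)Z_t.$$
Since $Z_t\ge2s_t$, inequality (3) still holds, and hence so does (4).

Now suppose also that $t+1<\tau$. If $t+1$ is not a reset time, then
$$Z_{t+1}=Z_t+3|Y_{t+1}|\ge(4-6\varepsilon)Z_t.$$
If it is a reset time, then $Z_{t+1}=2s_{t+1}\ge\frac23(Z_t+3|Y_{t+1}|)$. Put $\lambda=(4-6\varepsilon)(2/3)^{1/K}$. For $\sigma\le\sigma+i<\tau$ we obtain
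$$2m\lambda^i\le Z_{\sigma+i}\le3s_{\sigma+i}<6m/p.$$
Thus $\tau\le\sigma+\log_\lambda(3/p)+1$. By (4), a.a.s.
$$T\le\log_2\log_2n+\log_\lambda(1/p)+O(\sqrt L).$$
Taking $\varepsilon$ small and $K$ large makes $\lambda$ arbitrarily close to 4. Together with Section 3, this proves Theorem 2. ∎

## References

1. Y. Chan, E. Curl, J. Geneson, L. Hogben, K. Liu, I. Odegard and M. S. Ross, *Using Markov chains to determine expected propagation time for probabilistic zero forcing*, arXiv:1906.11083.
2. S. English, C. MacRury and P. Prałat, *Probabilistic zero forcing on random graphs*, European J. Combin. 91 (2021); arXiv:1909.06568.
3. J. Geneson and L. Hogben, *Expected propagation time for probabilistic zero forcing*, Australas. J. Combin. 83 (2022), 397–417; arXiv:1812.10476.
4. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
5. C. X. Kang and E. Yi, *Probabilistic zero forcing in graphs*, Bull. Inst. Combin. Appl. 67 (2013), 9–16.
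6. S. Narayanan and A. Sun, *Bounds on expected propagation time of probabilistic zero forcing*, European J. Combin. 98 (2021); arXiv:1909.04482.
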